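\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\divv}{div}

\title{A short proof that the Lyness 3-fold is self-mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducat showed that the 3-dimensional Lyness map acts on an affine Fano 3-fold of type $V_{12}$ which is a self-mirror log Calabi--Yau variety. We give a short proof that uses no computer algebra and no enumeration of broken lines. The wall crossings are changes of cluster coordinates, so their consistency is automatic. Following broken lines outwards expands every regular function in theta functions, and one $3\times10$ matrix of exponents then shows that the theta functions are the cluster monomials.
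\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Lyness recurrence}

\begin{defn}
The \emph{Lyness recurrence} of order $d$ is $x_ix_{i+d}=1+x_{i+1}+\cdots+x_{i+d-1}$. The birational map of $\CC^d$ that advances a solution by one step is the \emph{Lyness map}.
\end{defn}

For $d=2$ the solutions have period 5 and generate the coordinate ring of an affine del Pezzo surface, a basic example of a self-mirror log Calabi--Yau variety \cite{hk}. For $d=3$ they have period 8, and Ducat \cite{duc} found that they lead to a self-mirror 3-fold.

\paragraph{A family of 3-folds.}
Read indices modulo 8. For $y\in(\CC^\times)^8$, let $U_y\subset\Aa^8$ be the scheme defined by the ten equations
\begin{align}
x_ix_{i+3}&=y_{i+4}x_{i+1}+y_{i-1}x_{i+2}+y_{i+1}y_{i+2},\tag{R1}\\
x_ix_{i+4}-y_iy_{i+4}&=x_{i+2}x_{i+6}-y_{i+2}y_{i+6}.\tag{R2}
\end{align}
This is the variety $U_{\lambda,\mu}$ of \cite{duc}, with $\lambda=y_3y_7/y_1y_5$ and $\mu=y_2y_6/y_4y_8$. The member $U_\one$, where $\one=(1,\ldots,1)$, is the \emph{Lyness 3-fold}. On it the Lyness map is the automorphism $x_i\mapsto x_{i+1}$.

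\paragraph{Clusters.}
Write $q_i$ for the common value of the two sides of (R2); it depends only on the parity of $i$. Multiplying (R1) for $i+1$ by $x_i$, and substituting (R1) for $i$, gives
\begin{equation}
x_{i+1}q_i=y_{i+5}x_ix_{i+2}+y_{i+2}y_{i+3}x_i+y_{i-1}y_ix_{i+2}+y_iy_{i+1}y_{i+2}.\tag{R3}
\end{equation}
The \emph{cluster variables} are $x_1,\ldots,x_8,q_1,q_2$, and the sixteen \emph{clusters} are the sets $\{x_i,x_{i+1},x_{i+2}\}$ and $\{x_i,q_i,x_{i+2}\}$. A \emph{cluster monomial} is a monomial, with nonnegative exponents, in the variables of one cluster.

\subsection{The self-mirror theorem}

The following statement gathers the assertions of \cite[\S\S4.1--4.3]{duc} that make up the self-mirror theorem. The terms in it are defined in \S\ref{sec:mirror}.

\begin{thm}\label{thm:main}
Let $U=U_y$, let $X\subset\PP^8$ be its closure and let $D=X\setminus U$.
\begin{enumerate}
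\item $X$ is a non-$\QQ$-factorial Gorenstein Fano 3-fold of type $V_{12}$, i.e.\ a linear section of $\OGr(5,10)$, and $D$ is an anticanonical union of eight planes and two quadrics. The variety $U$ is positive log Calabi--Yau with maximal boundary. It is an affine chart in the blowup of $(\PP^1)^3$ along three boundary curves, and this blowup is a toric model if $\lambda,\mu\ne1$.
\item The components of $D$ correspond to the ten cluster variables. As tropical points of $U$ they generate a complete fan with one chamber for each cluster, on which (R1)--(R3) define a consistent scattering diagram $\fD_y$. The theta functions of $\fD_y$ are the cluster monomials, suitably scaled, and they form a basis of $\CC[U]$.
\item The pairing $\langle n,m\rangle=\nu_n(\vartheta_m)$ between tropical points and theta functions is symmetric.
\item The scattering diagram associated to the blowup in (1) is $\fD_\one$, so the mirror of $U_y$ is $U_\one$. Thus the Lyness 3-fold is its own mirror, and every $U_y$ is deformation equivalent to its mirror.
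\end{enumerate}
\end{thm}

\paragraph{The method.}
The proof in \cite{duc} describes a blowup in four cases, locates singularities by computer, and checks the consistency of 24 wall functions by computer. It then finds the theta functions from a calculation with straight lines in a singular affine structure.

Here the geometry is read off from a presentation of $U$ by three equations. The rest is a general argument with three steps.
\begin{itemize}
\item Wall crossings are ratios of coordinate charts, so their product around a loop telescopes.
\item The coefficient of $\vartheta_m$ in a function can be read in any chamber containing $m$.
\item Boundary valuations show that a cluster monomial has just one such coefficient.
\end{itemize}
Beyond basic algebraic geometry we quote only the classical description of $\OGr(5,10)$ and, for part (4), a uniqueness theorem of Arg\"uz \& Gross.

\paragraph{Earlier work.}
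The family, its clusters, the fan, the table of valuations and the rule for the wall functions are all due to Ducat; see also Daisey \& Ducat \cite{dd}. We rederive what we need. The three equations are a `lower bound' presentation in the sense of Berenstein, Fomin \& Zelevinsky \cite{bfz}.

For cluster algebras, Gross, Hacking, Keel \& Kontsevich \cite{ghkk} proved that cluster monomials are theta functions. Reading the coefficient of $\vartheta_m$ near the point $m$ comes from \S6 of their paper, and Lemma~\ref{lem:expand} is a counterpart of the wall crossing formula of Carl, Pumperla \& Siebert \cite{cps}. Our third step is the proper Laurent monomial property of Cerulli Irelli \& Labardini-Fragoso \cite{cl}. Cao \& Li \cite[Proposition 6.7]{caoli} deduce that property from the signs of denominator vectors and the positivity of Laurent expansions; we use the volume form in place of positivity.

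Recently Fei \cite{fei} has studied mirrors and theta reciprocity for smooth spectra of Laurent phenomenon algebras by counting curves. He also observes that the mirror can be singular and insensitive to the coefficients, as happens in (4). We do not use his results.

\subsection{Contents}

In \S\ref{sec:mirror} we fix definitions and give the general argument. We illustrate it on the del Pezzo surface in \S\ref{sec:dim2}, and prove Theorem~\ref{thm:main} in \S\ref{sec:dim3}.

\section{Log Calabi--Yau varieties and theta functions}\label{sec:mirror}

\subsection{Log Calabi--Yau varieties}

A \emph{log Calabi--Yau variety} is the interior $U=X\setminus D$ of a projective log canonical pair, with $D$ reduced, which carries a rational volume form $\Omega$ with $\divv\Omega=-D$. It is \emph{positive} if $D$ supports an ample divisor. Its set of \emph{tropical points} $N_U(\ZZ)$ consists of the nonnegative integer multiples of the divisorial valuations along which $\Omega$ has a pole.

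We call $u_1,\ldots,u_d$ \emph{log coordinates} if they generate $\CC(U)$ and $\Omega=\pm\dlog u_1\wedge\cdots\wedge\dlog u_d$. If they exist then $(X,D)$ is crepant birational to a toric pair, and in particular $U$ has \emph{maximal boundary}, i.e.\ the boundary of some crepant model has a 0-stratum. The next lemma is standard (cf.\ \cite[\S1]{ghk}).

\begin{lem}\label{lem:monomial}
Let $u_1,\ldots,u_d$ be log coordinates. Then $\Omega$ has at most a simple pole along any divisor on any model, and every $\nu\in N_U(\ZZ)$ is monomial:
\[ \nu\Big(\sum c_au^a\Big)=\min\{\nu(u^a):c_a\neq0\}. \]
The map $\nu\mapsto(\nu(u_1),\ldots,\nu(u_d))$ is a bijection $N_U(\ZZ)\to\ZZ^d$.
\end{lem}

\begin{proof}
Let $\nu$ be the order along a divisor $E$. After a monomial change of coordinates, $u_2,\ldots,u_d$ are units along $E$. Then $\Omega$ has at most a simple pole, with residue $\pm\nu(u_1)\bigwedge_{i\geq2}\dlog(u_i|_E)$. This is nonzero exactly when $\nu(u_1)\ne0$ and the $u_i|_E$, $i\geq2$, are algebraically independent, which says that $\nu$ is monomial. Every nonzero vector in $\ZZ^d$ comes from a multiple of a toric divisor.
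\end{proof}

\subsection{Scattering diagrams}\label{sec:scattering}

Let $N=\ZZ^d$, with standard basis $e_i$ and the coordinatewise partial order, and let $\fm$ be the maximal ideal of $\CC[\![z_1,\ldots,z_d]\!]$. A \emph{wall} is a rational cone $\fd\subset N_\RR$ of codimension 1, with a function $f\in1+\fm$ whose exponents are tangent to $\fd$. Crossing it acts by
\[ z^m\mapsto z^mf^{h(m)}, \]
where $h$ is the primitive linear form that vanishes on $\fd$ and is positive on the side being left. A \emph{scattering diagram} is a set of walls, finite modulo each power of $\fm$. It is \emph{consistent} if generic loops act trivially, and diagrams are identified when they have the same action along every generic path. All of our diagrams will be carried by the walls of a finite complete fan, whose maximal cones we call \emph{chambers}.

\paragraph{Theta functions.}
Let $Q\in N_\RR$ be \emph{generic}, i.e.\ on no rational hyperplane. A \emph{broken line} from $Q$ is a piecewise linear ray starting at $Q$, with velocities in $N$ and finitely many bends. On crossing a wall it may change velocity from $p$ to $p-k$, where $k\neq0$, and this bend has as its \emph{weight} the coefficient of $z^k$ in $f^{|h(p)|}$. Such paths never meet a cone of codimension 2.\footnote{If a segment with velocity $p$ meets a rational subspace $L$ of codimension 2, then it starts in $L+\RR p$. This is impossible for the first segment. A later segment starts on a wall transverse to $p$, so its starting point would lie on a rational subspace of codimension 2, which is excluded by induction.} The \emph{theta function} of $m\in N$ is
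\[ \vartheta_{m,Q}=\sum_\ell w(\ell)\,z^{p(\ell)}, \]
summed over the broken lines $\ell$ from $Q$ with final velocity $m$. Here $p(\ell)$ is the initial velocity and $w(\ell)$ is the product of the weights.

\paragraph{The mirror of a toric model.}
Let $T$ be a smooth projective toric variety, and let $Z_i$ be a hypersurface in the boundary divisor with ray $e_i$, for $1\le i\le d$. Suppose that the $Z_i$ are smooth, disjoint and transverse to the other strata. Their blowup is then a \emph{toric model} for the complement $U$ of the strict transform of the toric boundary.

The \emph{initial diagram} has a wall
\[ \big(\tau,\ (1+z_i)^{Z_i\cdot C_\tau}\big) \]
for each $i$ and each codimension 1 cone $\tau\ni e_i$ in the fan of $T$. Here $C_\tau$ is the invariant curve of $\tau$, and the intersection is taken in the divisor containing $Z_i$. Any wall function can be factored as $\prod_k(1+c_kz^k)$, and we treat each factor as a separate wall on $\fd$. It is \emph{incoming} if $k\in\fd$.

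\begin{thm}[{Arg\"uz \& Gross \cite[Theorem 1.1]{ag}}]\label{thm:ag}
There is a unique consistent scattering diagram obtained from the initial diagram by adding walls that are not incoming.\footnote{In \cite{ag} our $z_i$ is written $t_iz^{e_i}$, which makes no difference because the $e_i$ form a basis. Refining the fan of $T$ changes the initial diagram only by walls that are not incoming, so it does not affect the result.}
\end{thm}

As in \cite[\S2.3.2]{duc}, the \emph{mirror} $U^\star$ is the spectrum of the algebra spanned by the theta functions of this diagram. We compute these in the vector space $N_\RR$; see \cite[Theorem 1.2]{ag} and \cite{arguz} for the comparison with the singular affine structure and the curve counts of Gross \& Siebert. The initial diagram involves only intersection numbers, so the definition applies unchanged when the $Z_i$ become singular or meet. This is the sense in which we speak of the mirror of a singular $U_y$.

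\subsection{Cluster fans}

\begin{defn}
Let $U$ be an affine log Calabi--Yau variety with log coordinates $z_1,\ldots,z_d$. A \emph{cluster fan} consists of finitely many \emph{cluster variables} in $\CC[U]$ and some $d$-element sets of them, the \emph{clusters}, one of which is $\{z_1,\ldots,z_d\}$. We require the following.
\begin{enumerate}
\item[(F1)] $\CC[U]$ lies in the Laurent polynomial ring of each cluster.
\item[(F2)] Each cluster variable $u$ lies in $z^{g(u)}(1+\fm)$ for some $g(u)\in N$. The map $g$ identifies the cluster variables and clusters with the rays and chambers of a complete simplicial fan.
\item[(F3)] If $\tau\cup\{u\}$ and $\tau\cup\{u'\}$ are adjacent chambers, then $uu'$ is a polynomial in $\tau$.
\item[(F4)] For each $u$ there is $\nu_u\in N_U(\ZZ)$ with $\nu_u(u)=1$ and $\nu_u(v)\leq0$ for all cluster variables $v\neq u$, with equality if $u$ and $v$ share a cluster.
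\end{enumerate}
\end{defn}

Fix a cluster fan. By (F1) and (F3) \emph{every cluster is a system of log coordinates}, since $\dlog u+\dlog u'$ is killed by $\bigwedge_{v\in\tau}\dlog v$.

\paragraph{The wall functions.}
Write the relation in (F3) as $uu'=\sum_pc_p\xi_p$, where $\xi_p$ is a monomial in $\tau$ with leading exponent $p$. Each minimal $p$ with $c_p\neq0$ is a minimal exponent of the sum, with coefficient $c_p$. By (F2) the only minimal exponent of $uu'$ is $s=g(u)+g(u')$, and it has coefficient 1. Therefore $s\in\ZZ g(\tau)$ and
\begin{equation}\label{eq:wall}
f_\tau:=z^{-s}\sum_pc_pz^p\in1+\fm
\end{equation}
is a wall function for the wall $\tau$. Let $\fD$ be the resulting scattering diagram.

Since $g(u')\equiv-g(u)$ modulo $\ZZ g(\tau)$, every chamber is spanned by a basis of $N$, just as the first one is. Hence each $m\in N$ is the leading exponent of a unique cluster monomial $\xi_m$. Also, each chamber $\sigma$ gives an isomorphism of fields
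\[ \Phi_\sigma\colon\CC(U)\to\CC(z_1,\ldots,z_d),\qquad\Phi_\sigma(u)=z^{g(u)}\quad\text{for }u\in\sigma. \]

\begin{lem}\label{lem:consistent}
Crossing from $\sigma'$ into an adjacent chamber $\sigma$ acts by $\Phi_\sigma\Phi_{\sigma'}^{-1}$. In particular $\fD$ is consistent.
\end{lem}

\begin{proof}
Let $\sigma=\tau\cup\{u\}$ and $\sigma'=\tau\cup\{u'\}$. Both maps fix $z^{g(v)}$ for $v\in\tau$. By \eqref{eq:wall}, both send $z^{g(u')}$ to $\Phi_\sigma(u')=z^{g(u')}f_\tau$. Around a loop the product telescopes.
\end{proof}

\paragraph{Expanding a function.}
For $F\in\CC[U]$, let $c_\sigma(p)$ be the coefficient of $z^p$ in the Laurent polynomial $\Phi_\sigma(F)$.

\begin{lem}\label{lem:expand}
The number $\varepsilon_m(F):=c_\sigma(m)$ is the same for all chambers $\sigma\ni m$, and it vanishes for all but finitely many $m$. For every chamber $\sigma$ and generic $Q\in\sigma$,
\[ \Phi_\sigma(F)=\sum_m\varepsilon_m(F)\,\vartheta_{m,Q}. \]
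\end{lem}

\begin{proof}
Let $\sigma$ and $\sigma'$ meet along a wall with function $f$, and grade by the form $h$ that is positive on $\sigma'$. As $f$ has degree 0, Lemma~\ref{lem:consistent} shows that the degree $j$ part of $\Phi_\sigma(F)$ is $f^j$ times that of $\Phi_{\sigma'}(F)$. So, for $h(p)\geq0$,
\begin{equation}\label{eq:step}
c_\sigma(p)=\sum_{k\geq0}\big(\text{coefficient of }z^k\text{ in }f^{h(p)}\big)\,c_{\sigma'}(p-k).
\end{equation}
For $p$ in the wall this reads $c_\sigma(p)=c_{\sigma'}(p)$. Any two chambers containing $m$ are joined through walls containing $m$, so $\varepsilon_m(F)$ is well defined. The vanishing holds because there are only finitely many Laurent polynomials $\Phi_\sigma(F)$.

To compute $c_\sigma(p)$, leave $Q$ with velocity $p$ and apply \eqref{eq:step} at each wall crossed. This replaces a coefficient behind the wall by a weighted sum of coefficients ahead of it, with one term for each way of continuing as a broken line; the term $k=0$ goes straight on. Repeat along every branch. A branch that meets no further wall stays in a chamber containing its velocity $m$, so it ends with the coefficient $\varepsilon_m(F)$.

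This process is finite. Indeed, choose $b\in N$ below every exponent of every $\Phi_\sigma(F)$. The velocity decreases strictly at each bend, and a branch whose velocity is not $\geq b$ contributes zero, as do all its continuations. Between bends only finitely many walls are crossed. We obtain
\[ c_\sigma(p)=\sum_\ell w(\ell)\,\varepsilon_{m(\ell)}(F), \]
summed over the broken lines from $Q$ with initial velocity $p$, where $m(\ell)$ is the final velocity. This is the required formula.
\end{proof}

\begin{prop}\label{prop:theta}
We have $\vartheta_{m,Q}=\Phi_\sigma(\xi_m)$ for every generic $Q\in\sigma$, and the $\xi_m$ form a basis of $\CC[U]$. Thus the algebra of theta functions of $\fD$ is $\CC[U]$.
\end{prop}

\begin{proof}
We claim that $\varepsilon_p(\xi_m)=\delta_{pm}$. Choose a chamber $\rho\ni p$. If $m\in\rho$ then $\Phi_\rho(\xi_m)=z^m$ and the claim is clear. Otherwise $\xi_m$ involves a variable $u\notin\rho$, and (F4) gives
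\[ \nu_u(\xi_m)>0\geq\nu_u(\xi_p). \]
By Lemma~\ref{lem:monomial}, $\nu_u$ is positive on every term in the Laurent expansion of $\xi_m$ in the cluster $\rho$. So $\xi_p$ is not one of these terms, and $\varepsilon_p(\xi_m)=0$.

The claim shows that the $\xi_m$ are linearly independent. Lemma~\ref{lem:expand} applied to $\xi_m$ gives $\Phi_\sigma(\xi_m)=\vartheta_{m,Q}$. Applied to an arbitrary $F$, it then gives $F=\sum_m\varepsilon_m(F)\xi_m$.
\end{proof}

\section{Dimension 2: the del Pezzo surface of degree 5}\label{sec:dim2}

As an illustration, take the five terms of the recurrence of order 2,
\[ z_1,\quad z_2,\quad\frac{1+z_2}{z_1},\quad\frac{1+z_1+z_2}{z_1z_2},\quad\frac{1+z_1}{z_2}, \]
with consecutive pairs as clusters. Their leading exponents are the columns of
\[ \begin{pmatrix}1&0&-1&-1&0\\0&1&0&-1&-1\end{pmatrix}, \]
which gives (F2). The formulas and the first row give (F1) and (F4), by cyclic symmetry, and (F3) is the recurrence.

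By \eqref{eq:wall} the rays $\pm e_i$ carry $1+z_i$, and the ray $-e_1-e_2$ carries $1+z_1z_2$. Only the walls $e_1$ and $e_2$ are incoming. They form the initial diagram for the toric model of this surface, a blowup of $\PP^1\times\PP^1$ in two points. So Proposition~\ref{prop:theta} recovers the fact that the surface is self-mirror.

\section{Dimension 3: the Fano 3-fold of type $V_{12}$}\label{sec:dim3}

Shifting the indices of $x$ and $y$ together preserves the form of (R1)--(R3). Any statement proved for all $y$ may therefore be shifted.

\subsection{A linear section of $\OGr(5,10)$}

The spinor variety $\Sigma=\OGr(5,10)\subset\PP^{15}$ is smooth of dimension 10 and degree 12, with $\omega_\Sigma=\mathcal O_\Sigma(-8)$. It is cut out by $Mv=0$ and $tv_j=(-1)^{j+1}\Pf_jM$, where the coordinates are a scalar $t$, a 5-vector $v$ and a skew $5\times5$ matrix $M$, and $\Pf_j$ omits row and column $j$ \cite{cr,mukai}. These ten quadrics are (R1) and (R2), with the $y_i$ as variables, if we take
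\[ t=x_2,\qquad v=\begin{pmatrix}y_5\\-x_5\\x_6\\-x_7\\y_7\end{pmatrix},\qquad
M=\begin{pmatrix}0&x_8&y_1&-y_4&y_6\\&0&x_1&y_2&-y_8\\&&0&x_3&y_3\\&&&0&x_4\\&&&&0\end{pmatrix}. \]
Now fix $y$. Substituting $y_ix_0$ for the variable $y_i$ defines a linear section $X=\Sigma\cap\PP^8$. Let $D$ be its hyperplane section $x_0=0$, so that $U=X\setminus D$.

\begin{lem}\label{lem:section}
$X$ is Gorenstein of pure dimension 3, with $\omega_X=\mathcal O_X(-1)$. The scheme $D$ is the reduced union of the eight planes $\PP^2_{x_i,x_{i+1},x_{i+2}}$ and the two quadrics $x_ix_{i+4}=x_{i+2}x_{i+6}$ in $\PP^3_{x_i,x_{i+2},x_{i+4},x_{i+6}}$.
\end{lem}

\begin{proof}
On $D$ the equations become $x_ix_{i+3}=0$ and $x_ix_{i+4}=x_{i+2}x_{i+6}$. So either the nonzero coordinates of a point all have the same parity, or they lie among three consecutive ones. This describes $D$ as a set.

As $\dim D=2$, both $X$ and $D$ are complete intersections in $\Sigma$, of seven and eight hyperplanes. They are thus Gorenstein and equidimensional of degree 12, and adjunction gives $\omega_X$. The ten components already have total degree 12, so $D$ is generically reduced, hence reduced.
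\end{proof}

In particular $U$ is dense in $X$, and the pairs $(X,D)$ form a flat family as $y$ varies.

\subsection{The affine 3-fold $U$}

Put $z_1=y_4x_1/y_1y_2$, $z_2=q_1/y_3y_7$ and $z_3=y_8x_3/y_2y_3$. For suitable constant multiples $z_1',z_2',z_3'$ of $x_5,x_2,x_7$, the relations (R2) and (R3) give $z_iz_i'=f_i$, where
\begin{equation}\label{eq:three}
f_1=1+\lambda z_2,\qquad f_2=1+z_1+z_3+\mu z_1z_3,\qquad f_3=1+z_2.
\end{equation}

\begin{lem}\label{lem:three}
$U$ is the subscheme of $\Aa^6$ defined by the three equations $z_iz_i'=f_i$. It is integral, and it is smooth except for one node if $\lambda=1$ and one node if $\mu=1$.
\end{lem}

\begin{proof}
Call this subscheme $W$. If $z_2=0$ then $z_1z_1'=z_3z_3'=1$, so $W$ is covered by $\{z_2\neq0\}$ and $\{z_1z_3\neq0\}$. These sets meet, and they are open in the affine quadrics
\[ z_1z_1'-\lambda z_3z_3'=1-\lambda\qquad\text{and}\qquad\mu z_2z_2'-(1+\mu z_1)(1+\mu z_3)=\mu-1 \]
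respectively. So $W$ is an integral 3-fold with the stated singularities. The cases $i=2,7,4$ of (R1) express $x_4,x_8,x_6$ in turn as polynomials in the $z_j,z_j'$. Hence $U$ is a closed subscheme of $W$, and $U=W$ because $\dim U=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The Gorenstein scheme $X$ is smooth at the generic points of the reduced Cartier divisor $D$. By Lemma~\ref{lem:three} it is therefore a normal variety. It is not $\QQ$-factorial, since the planes $\PP^2_{x_1,x_2,x_3}$ and $\PP^2_{x_3,x_4,x_5}$ meet in a single point. (When $\lambda=1$ the surfaces $z_1=z_3=0$ and $z_1'=z_3'=0$ show the same for $U$.)

The form $\Omega=\dlog z_1\wedge\dlog z_2\wedge\dlog z_3$ is the Poincar\'e residue of the complete intersection $U\subset\Aa^6$, so it generates $\omega_U$. It has at most simple poles on every model, by the first part of the proof of Lemma~\ref{lem:monomial}. Thus $\divv\Omega+D$ is effective and linearly equivalent to zero, so it is zero, and $(X,D)$ is log canonical. As $D$ is Cartier, $X$ has canonical singularities along it. Since $D$ is ample and the $z_i$ are log coordinates, $U$ is positive with maximal boundary.

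Finally, let $I_i=(z_i,f_i)$ and let $Z_i\subset(\PP^1)^3$ be the closure of its zero locus. We have $\CC[U]=\CC[z_1,z_2,z_3][f_1/z_1,f_2/z_2,f_3/z_3]$. So $U$ is the chart of the blowup of $I_1I_2I_3$ on which each $z_i$ generates $I_i$. If $\lambda,\mu\neq1$ then the $Z_i$ are two lines and a curve of bidegree $(1,1)$, which are smooth, disjoint and transverse to the other strata. The chart is then the complement of the strict transform of the toric boundary.
\end{proof}

\subsection{The tropicalisation of $U$}

\begin{prop}\label{prop:fan}
After rescaling the cluster variables, the sixteen clusters form a cluster fan for $U$, with $\nu_u(v)=\nu_v(u)$ for all cluster variables $u,v$.
\end{prop}

\begin{proof}
(F1) By Lemma~\ref{lem:three}, $\CC[U]$ is generated by $x_1,q_1,x_3,x_5,x_2,x_7$, which are Laurent polynomials in $\{x_1,q_1,x_3\}$. In the cluster $\{x_1,x_2,x_3\}$, (R3) shows that $q_1$ is a Laurent polynomial, and then so are $x_5$ and $x_7$. Shifting gives the other clusters.

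(F2) By \eqref{eq:three} we have $g(x_5)=-e_1$ and $g(x_7)=-e_3$. For odd $i$, the four terms on the right of (R3) have a unique least exponent, which gives $g(x_{i+1})$. Then $q_2=x_2x_6-y_2y_6$ gives $g(q_2)$. We scale each variable to have leading coefficient 1. The exponents, which do not depend on $y$, are the columns of
\begin{equation}\label{eq:matrix}
\begin{array}{rrrrrrrr|rr}
x_1&x_2&x_3&x_4&x_5&x_6&x_7&x_8&q_1&q_2\\\hline
1&0&0&-1&-1&-1&0&0&0&-1\\
0&-1&0&-1&0&-1&0&-1&1&-2\\
0&0&1&0&0&-1&-1&-1&0&-1
\end{array}
\end{equation}
Write $(n_1,n_2,n_3)$ for the coordinates on $N_\RR$. The four clusters containing $q_1$ span the four orthants of the halfspace $n_2\geq0$. The other twelve subdivide the halfspace $n_2\leq0$, as Figure~\ref{fig:slice} shows.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.7,every node/.style={fill=white,inner sep=1.5pt}]
\draw (-0.8,0)--(1.8,0) (-0.8,1)--(1.8,1) (0,-0.6)--(0,1.6) (1,-0.6)--(1,1.6);
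\draw (0,0)--(1,1) (0,1)--(1,0);
\node at (1,1) {$x_2$}; \node at (0,1) {$x_4$};
\node at (0,0) {$x_6$}; \node at (1,0) {$x_8$};
\node at (0.5,0.5) {$q_2$};
\node at (2,0.5) {$\rightarrow x_1$}; \node at (-1,0.5) {$x_5\leftarrow$};
\node at (0.5,1.6) {$\uparrow x_3$}; \node at (0.5,-0.6) {$\downarrow x_7$};
\end{tikzpicture}
\caption{The slice $n_2=-1$ of the fan. The square is $[-1,0]^2$, and the odd $x_i$ are directions at infinity.}
\label{fig:slice}
\end{center}
\end{figure}

(F3) The three kinds of wall are $\{x_{i+1},x_{i+2}\}$, $\{q_i,x_{i+2}\}$ and $\{x_i,x_{i+2}\}$. Their relations are (R1), $x_ix_{i+4}=q_i+y_iy_{i+4}$ and (R3) respectively.

(F4) Every cluster is now a system of log coordinates. Let $\nu_{x_i}$ be the tropical point with coordinates $(1,0,0)$ in the cluster $(x_i,q_i,x_{i+2})$. For $i=1,2$, let $\nu_{q_i}$ be the point with coordinates $(0,1,0)$. The values of $\nu_{x_1}$ and $\nu_{q_1}$ are the first two rows of \eqref{eq:matrix}. Shifting these rows gives, for $u\neq v$,
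\[ \nu_u(u)=1,\qquad\nu_u(v)=\begin{cases}\phantom{-}0&\text{if $u$ and $v$ share a cluster,}\\-2&\text{if }\{u,v\}=\{q_1,q_2\},\\-1&\text{otherwise.}\end{cases} \]
This proves both (F4) and the symmetry.
\end{proof}

Let $\fD_y$ be the scattering diagram of this cluster fan.\footnote{The rule \eqref{eq:wall} is the one that produces the diagram $\fD_{\lambda,\mu}$ in \cite[\S4.3.3]{duc}. In the table there, the entries for $\fd_{34}$ and $\fd_{67}$ are printed with $\lambda z_2z_3$ where the rule gives $\lambda z_1z_2$.} For $n\in N$, let $\nu_n$ be the tropical point with $\nu_n(z_i)=n_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The valuation along $\PP^2_{x_{i+3},x_{i+4},x_{i+5}}$ is a tropical point with values $(-1,-1,-1)$ on the cluster $(x_{i+3},x_{i+4},x_{i+5})$, so it equals $\nu_{x_i}$. The valuation along the quadric with coordinate $x_{i+1}$ has values $(-1,-2,-1)$ on $(x_{i+1},q_{i+1},x_{i+3})$, so it equals $\nu_{q_i}$. Thus the $\nu_u$ are the components of $D$.

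The rows of \eqref{eq:matrix} are $\nu_{x_1},\nu_{q_1},\nu_{x_3}$, so symmetry gives $\nu_u=\nu_{g(u)}$. Hence the components of $D$ generate the rays of the cluster fan. The remaining assertions are Lemma~\ref{lem:consistent} and Proposition~\ref{prop:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Call a cluster variable $v$ \emph{linear} if $n\mapsto\nu_n(v)$ is linear on each chamber. In that case $\min(0,\nu_n(v))$ is also linear on each chamber, because the values $\nu_u(v)$, $u\in\sigma$, are all $\geq0$ if $v\in\sigma$ and all $\leq0$ otherwise. By Lemma~\ref{lem:monomial}, every tropical point $\nu$ satisfies
\begin{align*}
\nu(x_i)+\nu(x_{i+4})&=\min(0,\nu(q_i)),\\
\nu(x_{i+1})+\nu(q_i)&=\min(0,\nu(x_i))+\min(0,\nu(x_{i+2})).
\end{align*}
As $x_1,q_1,x_3$ are linear, so are $x_5$ and $x_7$, then the even $x_i$, and then $q_2$. If $\xi_n=\prod u^{a_u}$ and $\xi_m=\prod v^{b_v}$, it follows that
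\[ \nu_n(\xi_m)=\sum_{u,v}a_ub_v\,\nu_u(v)=\nu_m(\xi_n). \qedhere \]
\end{proof}

\subsection{The mirror of $U$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
For every $y$, the curves $Z_i\subset(\PP^1)^3$ give the same initial diagram:
\begin{gather*}
1+z_1\ \text{ on }\langle e_1,\pm e_3\rangle,\qquad1+z_3\ \text{ on }\langle e_3,\pm e_1\rangle,\\
1+z_2\ \text{ on }\langle e_2,\pm e_1\rangle\text{ and }\langle e_2,\pm e_3\rangle.
\end{gather*}
Since $\fD_\one$ is consistent, by Theorem~\ref{thm:ag} it suffices to show that these are exactly its incoming walls. For $y=\one$ the three kinds of relation have right hand sides $1+x_i+x_{i+1}$, $1+q_i$ and $(1+x_i)(1+x_{i+2})$. We apply \eqref{eq:wall}.
\begin{itemize}
\item For odd $i$, the walls $\{q_1,x_i\}$ carry $1+z_2$ and the walls $\{x_i,x_{i+2}\}$ carry $(1+z_1)(1+z_3)$. Their incoming factors are precisely the initial diagram.
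\item The walls $\{x_i,x_{i+1}\}$ lie in $n_2\leq0$. In $1+x_i+x_{i+1}$ the even variable has $z_2$-exponent $-1$ and the other two terms have $z_2$-exponent 0, so the wall function is 1 modulo $z_2$. Every factor $1+c_kz^k$ therefore has $k_2>0$, and is not incoming.
\item The remaining walls lie in $n_2<0$, apart from the origin. They contain no nonzero $k\geq0$, so they have no incoming factor.
\end{itemize}
Thus the scattering diagram associated to $U_y$ is $\fD_\one$. By part (2) its algebra of theta functions is $\CC[U_\one]$, so $U_y^\star\cong U_\one$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arguz} H.~Arg\"uz, \emph{Equations of mirrors to log Calabi--Yau pairs via the heart of canonical wall structures}, arXiv:2109.08664.

\bibitem{ag} H.~Arg\"uz \& M.~Gross, \emph{The higher-dimensional tropical vertex}, Geom.\ Topol.\ 26 (2022); arXiv:2007.08347.

\bibitem{bfz} A.~Berenstein, S.~Fomin \& A.~Zelevinsky, \emph{Cluster algebras III: upper bounds and double Bruhat cells}, Duke Math.\ J.\ 126 (2005).

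\bibitem{caoli} P.~Cao \& F.~Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, arXiv:1803.05281.

\bibitem{cps} M.~Carl, M.~Pumperla \& B.~Siebert, \emph{A tropical view on Landau--Ginzburg models}, arXiv:2205.07753.

\bibitem{cl} G.~Cerulli Irelli \& D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part III: tagged triangulations and cluster monomials}, arXiv:1108.1774.

\bibitem{cr} A.~Corti \& M.~Reid, \emph{Weighted Grassmannians}, in Algebraic Geometry: a volume in memory of Paolo Francia, de Gruyter, 2002.

\bibitem{dd} O.~Daisey \& T.~Ducat, \emph{A Laurent phenomenon for the Cayley plane}, SIGMA 20 (2024), 033.

\bibitem{duc} T.~Ducat, \emph{The 3-dimensional Lyness map and a self-mirror log Calabi--Yau 3-fold}, Manuscripta Math.\ 174 (2024), 87--140. Our references are to arXiv:2105.07843v1.

\bibitem{fei} J.~Fei, \emph{Theta functions and intrinsic mirrors of Laurent phenomenon algebras}, arXiv:2611.32571.

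\bibitem{ghk} M.~Gross, P.~Hacking \& S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr.\ Geom.\ 2 (2015).

\bibitem{ghkk} M.~Gross, P.~Hacking, S.~Keel \& M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J.\ Amer.\ Math.\ Soc.\ 31 (2018).

\bibitem{hk} P.~Hacking \& S.~Keel, \emph{Mirror symmetry and cluster algebras}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem{mukai} S.~Mukai, \emph{Curves and symmetric spaces, I}, Amer.\ J.\ Math.\ 117 (1995).

\end{thebibliography}

\end{document}
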